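\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{ntheorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{nproposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tutte}{\operatorname{Tutte}}

\begin{document}
\title{The tropical morphism of a Markov model on a tree,
and the subdivision of its image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tropicalization $g$ of the general Markov model on a tree
whose leaves are observed and whose interior vertices are hidden, with
$k$ states each. For $k=2$ and the path on three vertices, the image of
$g$ is the space of matrices of Barvinok rank at most two, and Ardila
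proved that it is subdivided by the images of certain domains of
linearity.

We prove that for $k=2$ such a subdivision exists for every tree and all
numbers of states at the leaves. This covers the tensors of Barvinok rank
two of every format. With three or more leaves, it is the coarsest
polyhedral subdivision of the image. We also determine the topology of
the image, extending a theorem of Hultman and Jonsson; its Betti numbers
are sums of Tutte polynomial evaluations. The hypothesis $k=2$ is sharp
for every tree: if $k\geq3$ and two leaves have more than $k$ states,
then no images of domains of linearity form a subdivision.
\end{abstract}

\section{Introduction}\label{sec:intro}

0. Our subject is the following piecewise linear map. Let $T$ be a tree
with leaves $1,\ldots,d$, edge set $E$, and a nonempty set $V$ of $h$
interior, or \emph{hidden}, vertices. Give leaf $s$ the set of states
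$[n_s]$, where $n_s\geq2$, and give each hidden vertex $k\geq 2$ states.
An \emph{assignment} $z$ picks a state at every vertex. Its restriction
to the leaves is an \emph{observation}
$x\in X=[n_1]\times\cdots\times[n_d]$. A parameter vector $\theta$ has a
real \emph{entry} $\theta_{uv}(a,b)$ for each edge $uv$ and each pair of
states $a$ of $u$ and $b$ of $v$. Put
\[
\theta[z]=\sum_{uv\in E}\theta_{uv}(z_u,z_v),\qquad
g(\theta)_x=\min\{\theta[z] : z \text{ extends } x\}.
\]
Let $B_T\subseteq\R^X$ be the image of $g$. We call the closed maximal
domains of linearity of $g$ \emph{regions}, and their images
\emph{cells}. A finite family of polyhedra \emph{subdivides} $B_T$ if its
union is $B_T$ and any two members meet in a common face.

We ask whether some of the cells subdivide $B_T$. For $k=2$ the answer is
always yes. Section \ref{sec:tight} singles out the \emph{tight}
parameter vectors, and Section \ref{sec:unique} shows that each point of
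$B_T$ has just one tight preimage, up to renaming hidden states. From
this we obtain the subdivision in Section \ref{sec:subdivision} (Theorem
\ref{main}), and the topology of $B_T$ in Section \ref{sec:topology}
(Theorem \ref{topology}). In Section \ref{sec:three} we show that for
$k\geq3$ the answer is no, for every tree, once two leaves have more than
$k$ states (Theorem \ref{three}). For matrices this settles the question
in every size and rank.

We first recall what was known.

\medskip

\noindent 1. The map $g$ is the tropical morphism that Pachter and
Sturmfels \cite{PS} attach to the general Markov model on $T$. A
caterpillar gives the hidden Markov model with separate parameters at
each step. A star gives the naive Bayes model with $d$ features, and then
$B_T$ is the set of $n_1\times\cdots\times n_d$ tensors of
\emph{Barvinok rank} at most $k$.

The case that is well understood is $k=2$ on the star with two leaves.
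Here $g_{ij}=\min(a_i+b_j,A_i+B_j)$ is an $m\times n$ matrix. Put
$\xi_i=a_i-A_i$ and $\eta_j=B_j-b_j$. A region is specified by sorting
these numbers into alternating blocks of $\xi$'s and $\eta$'s. Suppose
the first and last blocks are singletons. The cell is called \emph{small}
if the second and second-to-last blocks are singletons too, and
\emph{large} if neither is.

\begin{theorem} \cite{Ardila}
The set of $m\times n$ matrices of Barvinok rank at most $2$ is
subdivided by the large cells, and more finely by the small cells.
\end{theorem}

A function on a product of finite sets is \emph{additive} if it is a sum
of functions of the individual factors. The set $B_T$ is a cone,
invariant under translation by the space $L$ of additive functions on
$X$. Its topology is therefore carried by the \emph{link}
$\B_T=(B_T/L-\{0\})/\R_{>0}$. Hultman and Jonsson proved the following,
which settled a conjecture of Develin \cite{Dev1}.

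\begin{theorem} \cite{HJ}
For $m\times n$ matrices and $k=2$, the link is homeomorphic to the
quotient of $S^{m-2}\times S^{n-2}$ by the simultaneous antipodal map.
\end{theorem}

They also computed its integral homology. For the relation of these
matrices to positive tropical determinantal varieties, see \cite{BLS}.

\medskip

\noindent 2. For other stars, the closest result is due to Develin.

\begin{theorem} \cite{Dev2}
A function on a finite point configuration is a minimum of $k$ affine
functions if and only if its graph is covered by at most $k$ facets of
its upper convex hull.
\end{theorem}

So for a star, $B_T$ is a union of cones of the secondary fan of a
product of simplices. Those cones need not be cells. Develin proved
purity for $k=2$ in the case of matrices and of generic configurations,
and gave impure examples for some other configurations. Cueto, Morton and
Sturmfels \cite{CMS} found the dimension of $B_T$ for stars whose
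variables are all binary, and worked out the format $2\times2\times2$.
Shitov \cite{Shitov} showed that recognizing matrices of Barvinok rank at
most $k$ is NP-hard for large fixed $k$. We know of no extension of the
two theorems in paragraph 1 to general tensors or trees, and of no
earlier proof that the matrices of Barvinok rank at most $k$ can form an
impure set.

\medskip

\noindent 3. Several of our tools have precedents. The recursion in
Section \ref{sec:tight} is the usual min-sum algorithm; see \cite{PS}.
For a star, passing to a tight preimage is Develin's passage from faces
to facets \cite{Dev2}. For matrices, tightness corresponds to the
balanced compositions of \cite{HJ}. Our uniqueness statement is a
tropical counterpart of Chang's identifiability theorem \cite{Chang},
although ours needs no nondegeneracy hypothesis. The classical
counterpart of $B_T$ for $k=2$ is studied in \cite{ARSZ}.

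\section{The morphism and its tight domains of linearity}
\label{sec:tight}

We identify two parameter vectors when they define the same function
$z\mapsto\theta[z]$, and call the resulting vector space $\Theta$. This
does not affect the cells.

An assignment $z$ extending $x$ is an \emph{explanation} of $x$ if
$\theta[z]=g(\theta)_x$. Grouping the points of $\Theta$ by their sets of
explanations, we get the relative interiors of the cones of a complete
fan $\Sigma$. It is the normal fan of the Newton polytope of the model,
and $g$ is linear on each of its cones \cite[Theorem 2]{PS}. By the
explanations of a cone we mean those of its relative interior; the closed
cone consists of all $\theta$ for which these are explanations. A cone is
a region exactly when each observation has only one explanation.

The entry $\theta_{uv}(a,b)$ is \emph{used} if some explanation, of some
observation, has $z_u=a$ and $z_v=b$. Call $\theta$ \emph{tight} if all
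its entries are used, and let $W$ be the set of tight points. Passing to
a face can only add explanations, so $W$ is the support of a subfan of
$\Sigma$. We call its cones tight.

\begin{nproposition}\label{exists}
Every $\theta$ is joined to a tight point by a path on which $g$ is
constant. In particular, $g(W)=B_T$.
\end{nproposition}

\begin{proof}
Lower an unused entry until the first moment when it is used. This
changes no coordinate of $g$ and destroys no explanation, so the number
of unused entries drops. Repeat.
\end{proof}

From now until Section \ref{sec:three} we assume $k=2$, and we name the
hidden states $+1$ and $-1$. Our next task is to describe $W$ by
inequalities.

Call a function on a finite set \emph{centered} if its maximum and
minimum add up to zero. An additive function is, in a unique way, a
constant plus a sum of centered functions of the factors. Expanding
$\theta[z]$ as a multilinear polynomial in the hidden states, we
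therefore get a unique expression
\begin{equation}\label{coords}
\theta[z]=\lambda(x)-\sum_{v\in V}c_vz_v
-\sum_{e=uv\text{ inner}}y_ez_uz_v
-\sum_{e=sv\text{ pendant}}y_e(x_s)z_v.
\end{equation}
Here $\lambda\in L$, the $c_v$ and the $y_e$ of inner edges are real
numbers, and the $y_e$ of the pendant edge at leaf $s$ is a centered
function on $[n_s]$. These data are arbitrary and depend continuously on
$\theta$. As $\dim L=1+\sum_s(n_s-1)$ and there are $h-1$ inner edges,
\begin{equation}\label{dim}
\dim\Theta=2h+2\sum_s(n_s-1).
\end{equation}
Let $J_e=|y_e|$ for an inner edge and $J_e=\max y_e$ for a pendant edge.

For $v\in V$ and an edge $e\ni v$, let $X_{v,e}$ be the set of
observations at the leaves reached from $v$ through $e$. Let $L_v$ be the
space of functions which are additive for the decomposition
$X=\prod_{e\ni v}X_{v,e}$; it contains $L$. Write $[t]_J$ for the point
of $[-J,J]$ nearest to $t$. Define functions $\mu_{v,e}$ on $X_{v,e}$ by
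the recursion
\[
\mu_{v,e}=\begin{cases}
y_e & \text{if $e$ is pendant},\\
\sgn(y_e)\,[\alpha_{u,e}]_{J_e} & \text{if $e=uv$ is inner},
\end{cases}
\qquad
\alpha_{u,e}=c_u+\sum_{f\ni u,\ f\neq e}\mu_{u,f}.
\]
For real $\alpha,y$ and $z_v=\pm1$ we have
\[
\max_{z_u=\pm1}(\alpha z_u+yz_uz_v)=|\alpha+yz_v|
=\max(|\alpha|,|y|)+\sgn(y)[\alpha]_{|y|}\,z_v.
\]
Take the terms of the three sums in (\ref{coords}) that belong to $e$ and
to the branch beyond it, and minimize over the hidden states of that
branch. By the last identity and induction, the result is a function on
$X_{v,e}$ minus $\mu_{v,e}z_v$. So, putting
\[
w_v=c_v+\sum_{e\ni v}\mu_{v,e}\ \in L_v,
\]
there is a $\phi_v\in L_v$ with
\begin{equation}\label{flat}
\min\{\theta[z]: z\text{ extends }x,\ z_v=\pm1\}=\phi_v(x)\mp w_v(x),
\qquad g(\theta)=\phi_v-|w_v|.
\end{equation}
Thus $x$ has an explanation with $z_v=+1$ if and only if $w_v(x)\geq0$,
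and one with $z_v=-1$ if and only if $w_v(x)\leq0$.

\begin{nproposition}\label{criterion}
A point $\theta$ is tight if and only if
\begin{equation}\label{polygon}
|c_v|+2J_e\ \leq\ \sum_{f\ni v}J_f
\qquad\text{for all $v\in V$ and $e\ni v$.}
\end{equation}
In that case each $\mu_{v,e}$ has maximum $J_e$ and minimum $-J_e$.
\end{nproposition}

\begin{proof}
We show that tightness and (\ref{polygon}) are both equivalent to
\begin{equation}\label{range}
\max\alpha_{v,e}\geq J_e\quad\text{and}\quad\min\alpha_{v,e}\leq-J_e
\qquad\text{for all $v\in V$ and $e\ni v$.}
\end{equation}

Let $e=sv$ be pendant. Then $w_v=y_e(x_s)+\alpha_{v,e}$, and
$\alpha_{v,e}$ does not involve $x_s$. So the entry $(i,+1)$ is used if
and only if $y_e(i)+\max\alpha_{v,e}\geq0$, and $(i,-1)$ is used if and
only if $y_e(i)+\min\alpha_{v,e}\leq0$. Since $y_e$ is centered, all
entries of $e$ are used exactly when (\ref{range}) holds for $(v,e)$.

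Let $e=uv$ be inner. The pairs $(z_u,z_v)$ occurring in explanations of
$x$ are the maximizers of
$\alpha_{u,e}z_u+\alpha_{v,e}z_v+y_ez_uz_v$. Replacing $z_u$ by $-z_u$
negates $y_e$ and $\alpha_{u,e}$ here, so we may assume $y_e=J_e$. Then
$(+1,-1)$ is a maximizer if and only if $\alpha_{u,e}\geq J_e$ and
$\alpha_{v,e}\leq-J_e$, and symmetrically for $(-1,+1)$. The pair
$(+1,+1)$ is a maximizer when both $\alpha$'s are nonnegative, and
$(-1,-1)$ is one when both are nonpositive. The two $\alpha$'s involve
disjoint sets of leaves. Hence all four entries of $e$ are used exactly
when (\ref{range}) holds for $(u,e)$ and $(v,e)$.

If (\ref{range}) holds, then every $\mu_{v,f}$ has extreme values
$\pm J_f$. So $\alpha_{v,e}$ has extreme values
$c_v\pm\sum_{f\ni v,\,f\neq e}J_f$, and (\ref{range}) turns into
(\ref{polygon}). Conversely, assume (\ref{polygon}), and use induction on
the size of the component of $T-e$ containing $v$. The inductive
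hypothesis shows that $\mu_{v,f}$ has extreme values $\pm J_f$ for
$f\neq e$. The same computation then gives (\ref{range}) for $(v,e)$.
\end{proof}

\section{The restriction of $g$ to the tight cones}\label{sec:unique}

The group $\Gamma=\{\pm1\}^V$ acts linearly on $\Theta$ by swapping the
two states at chosen hidden vertices. It preserves $g$, $\Sigma$ and $W$.
The swap at $v$ negates $c_v$ and the $y_e$ with $e\ni v$. By
(\ref{flat}), it negates $w_v$ and fixes every other $w_u$. We will see
that these swaps account for all the identifications that $g$ makes
on $W$.

Let $w=c+\mu_1+\cdots+\mu_r$ be an additive function on
$X_1\times\cdots\times X_r$, where $\mu_i$ is centered with maximum
$J_i$. Call $w$ \emph{balanced} if $|c|+2J_i\leq J_1+\cdots+J_r$ for all
$i$.

\begin{lemma}
If $w$ and $w'$ are balanced and $|w'|-|w|$ is additive, then $w'=\pm w$.
\end{lemma}

\begin{proof}
Let $N(p)$ be the set of points that differ from $p$ in at most one
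coordinate. For additive $f$,
\begin{equation}\label{corner}
f(x)-f(p)=\sum_{i}\bigl(f(p_1,\ldots,p_{i-1},x_i,p_{i+1},\ldots,p_r)
-f(p)\bigr).
\end{equation}
So $f$ is determined by its values on $N(p)$. Moreover, if $f(p)=0$ and
$f\geq0$ on $N(p)$, then $f\geq0$ everywhere.

If $p$ maximizes $w$, changing its $i$th coordinate leaves a value of at
least $c+\sum_jJ_j-2J_i\geq0$. Thus $w\geq0$ on $N(p)$. Likewise
$w\leq0$ on $N(q)$ if $q$ minimizes $w$, and the same holds for $w'$.
Put $\lambda=|w'|-|w|$ and
\[
F=-|w|=\min(-w,\,w)=\min(\lambda-w',\,\lambda+w').
\]
We have shown that each of the four additive functions in these minima
agrees with $F$ on a set of the form $N(p)$.

Let $f$ be a member of either pair, with $f=F$ on $N(p)$. Some member
$f'$ of the other pair has $f'(p)=F(p)$. Then $f'-f$ vanishes at $p$ and
is nonnegative on $N(p)$, so $f'\geq f$ everywhere. Choose $p'$ with
$f'=F$ on $N(p')$. On $N(p')$ we have $f'=F\leq f\leq f'$, so $f'=f$
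there, and hence everywhere. Therefore
$\{-w,w\}=\{\lambda-w',\lambda+w'\}$, and $w'=\pm w$.
\end{proof}

\begin{nproposition}\label{unique}
Two tight points have the same image under $g$ if and only if they lie in
the same $\Gamma$-orbit.
\end{nproposition}

\begin{proof}
Let $\theta,\theta'$ be tight with $g(\theta)=g(\theta')$, and let
$v\in V$. By Proposition \ref{criterion}, $w_v$ and $w'_v$ are balanced
on $\prod_{e\ni v}X_{v,e}$. By (\ref{flat}), $|w'_v|-|w_v|\in L_v$. The
Lemma gives $w'_v=\pm w_v$. After acting on $\theta'$ by $\Gamma$, we may
assume that $w'_v=w_v$ for all $v$.

The functions $\mu_{v,e}$ and $\mu'_{v,e}$ are centered, so it follows
that $c'_v=c_v$ and $\mu'_{v,e}=\mu_{v,e}$ for all $v$ and $e$. Hence
$\alpha'_{v,e}=\alpha_{v,e}$, and $y'_e=y_e$ for pendant edges. For an
inner edge $e=uv$, (\ref{range}) shows that $y_e$ is the value of
$\mu_{v,e}$ at a maximizer of $\alpha_{u,e}$; so again $y'_e=y_e$.
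Finally $\lambda'-\lambda=g(\theta')-g(\theta)=0$. The converse is clear.
\end{proof}

\section{A subdivision of the image of $g$}\label{sec:subdivision}

Let $h_3$ be the number of vertices of $T$ of degree at least $3$, and
put
\[
D=2h_3+2\sum_{s}(n_s-1).
\]

\begin{ntheorem}\label{main}
Let $k=2$. For every tree $T$ and all $n_1,\ldots,n_d$, some of the
$D$-dimensional cells subdivide $B_T$. In particular, $B_T$ is pure of
dimension $D$. This subdivision has the following properties.
\begin{enumerate}
\item[(a)] If $d=2$, it is the subdivision into small cells.
\item[(b)] If $d\geq3$, every polyhedral subdivision of $B_T$ refines it.
\item[(c)] If $T$ has no vertex of degree $2$, it consists of all the
$D$-dimensional cells, and each is the image of exactly $2^h$ regions.
\end{enumerate}
\end{ntheorem}

So the coarsening of small cells into large ones is peculiar to matrices.
With three or more leaves, one subdivision plays both roles.

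\begin{proof}
We first show that the images of the tight cones subdivide $B_T$. Then we
remove vertices of degree $2$, and identify the maximal images as cells
in the two cases that remain. The last step proves (b).

\medskip

\noindent 1. Let $C$ be a tight cone. On $C$ the map $g$ is linear, and
its fibers are finite by Proposition \ref{unique}. So this linear map is
injective on the span of $C$, and it carries the faces of $C$ to the
faces of $g(C)$. If $C'$ is another tight cone, Proposition \ref{unique}
gives
\begin{equation}\label{meet}
g(C)\cap g(C')=\bigcup_{\gamma\in\Gamma}g(C\cap\gamma C').
\end{equation}
The right side is a union of faces of $g(C)$, and the left side is
convex. One of these faces contains a relative interior point of the left
side, and hence all of it. So $g(C)\cap g(C')$ is a face of $g(C)$, and
by symmetry of $g(C')$. By Proposition \ref{exists}, the images of the
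tight cones subdivide $B_T$.

\medskip

\noindent 2. Suppose $v$ has degree $2$, with a hidden neighbor $u$ and
another neighbor $u'$. Let $T'$ be obtained by replacing the path $uvu'$
by an edge. Given $\theta$ on $T$, put
\[
\theta'_{uu'}(a,b)=\min_c\bigl(\theta_{uv}(a,c)+\theta_{vu'}(c,b)\bigr)
\]
and keep the other entries. In the other direction, lift any $\theta'$ to
$T$ by taking $\theta_{vu'}=\theta'_{uu'}$, with $\theta_{uv}$ zero on
the diagonal and sufficiently large off it. Both operations preserve $g$,
so $B_T=B_{T'}$.

Let $R'$ be a region for $T'$, and extend its explanations by $z_v=z_u$.
The resulting assignments are exactly the explanations of a lift of an
interior point of $R'$, so they define a region $R$ for $T$. The two
operations send $R$ into $R'$ and $R'$ into $R$. Thus every cell for $T'$
is a cell for $T$. The number $D$ is the same for both trees. Repeating
this step, we may assume that $T$ is the path on three vertices (if
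$d=2$) or has no vertex of degree $2$ (if $d\geq3$).

\medskip

\noindent 3. Let $T$ be the path on three vertices, with the notation of
Section \ref{sec:intro}. The term $a_i+b_j$ attains the minimum when
$\xi_i\leq\eta_j$, and $A_i+B_j$ does when $\xi_i\geq\eta_j$. So
tightness means $\min\xi=\min\eta$ and $\max\xi=\max\eta$. A maximal
tight cone $C$ is obtained by choosing $i\neq i'$ and $j\neq j'$,
requiring
\[
\xi_i=\eta_j\ \leq\ \text{all other $\xi$'s and $\eta$'s}\ \leq\
\xi_{i'}=\eta_{j'},
\]
and sorting those other coordinates into alternating blocks. Its
dimension is $\dim\Theta-2=D$.

The two ties can be broken so that the first two and the last two blocks
are singletons. This gives a region $R\supset C$ with a small cell, and
every such region arises in this way. Take a point of $R$, and raise its
first coordinate until it meets the second. If the first is $\eta_j$, do
so by lowering $b_j$; if it is $\xi_i$, by lowering $A_i$. We stay in
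$R$, whose explanations do not use the lowered entry, so $g$ is
unchanged. After the analogous move at the other end we are in $C$. Hence
$g(R)=g(C)$, and the theorem holds for $d=2$.

\medskip

\noindent 4. From now on $T$ has no vertex of degree $2$, so
$\dim\Theta=D$ by (\ref{dim}). Given a tight point, perturb the $y_e$ so
that every $J_e$ grows by $\eps$. The left side of (\ref{polygon}) grows
by $2\eps$ and the right side by at least $3\eps$, so all the
inequalities become strict. Thus the interior of $W$ is dense in $W$, and
$W$ is the union of the tight regions. By step 1, their cells have
dimension $D$ and subdivide $B_T$.

If a region is not tight, an unused entry gives a nonzero direction in
$\Theta$ along which $g$ is constant on that region, so its cell has
dimension less than $D$. Two tight regions have the same cell exactly
when they lie in one $\Gamma$-orbit, by Proposition \ref{unique}. Finally
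$\Gamma$ acts freely on the set of regions, since a nontrivial swap
changes the unique explanation of each observation. This proves (c).

\medskip

\noindent 5. We claim that if distinct tight regions $R$ and $R'$ share a
facet, then $g(R)$ and $g(R')$ have different linear spans. Suppose the
spans are equal. Let $\theta'$ be interior to $R'$, and let $\theta^0$ be
in the relative interior of the common facet. Then $\theta^0$ is interior
to $W$. So (\ref{polygon}) is strict at $\theta^0$; otherwise a small
change in some $c_v$ would leave $W$.

Fix $v\in V$, and let $X^+$ be the set of observations whose explanation
in $R$ has $z_v=+1$. By (\ref{flat}), each point of $g(R)$, and hence of
its span, agrees on $X^+$ with a function in $L_v$. Applying this to
$g(\theta')=\phi'_v-|w'_v|$, we find $f\in L_v$ with $f=|w'_v|$ on $X^+$.

Let $p$ maximize $w^0_v$, and form $N(p)$ in $\prod_{e\ni v}X_{v,e}$.
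Strictness gives $w^0_v>0$ on $N(p)$. The explanations of $R$ and of $R'$
are explanations for $\theta^0$, so $N(p)\subseteq X^+$ and $w'_v\geq0$
on $N(p)$. Hence $f=w'_v$ on $N(p)$, and by (\ref{corner}) everywhere.
Therefore $w'_v\geq0$ on $X^+$; that is, each $x\in X^+$ is explained
with $z_v=+1$ in $R'$ as well. The same argument applies to the state
$-1$, and to every $v$. So $R=R'$, and this contradiction proves the
claim.

Now let $Q\subseteq B_T$ be a $D$-dimensional polyhedron. The cells of
our subdivision that meet $Q$ in dimension $D$ cover $Q$, and each spans
the affine hull of $Q$. Suppose there are two or more of them. A generic
segment in $Q$ joining two of them passes from one such cell to another
through a common facet. By (\ref{meet}), these two cells are the images
of tight regions which share a facet, against the claim. So $Q$ lies in a
single cell. Since $B_T$ is pure, the maximal members of any polyhedral
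subdivision of it have dimension $D$, and (b) follows.
\end{proof}

The generic fibers can now be read off.

\begin{corollary}
If $T$ has no vertex of degree $2$, a point in the relative interior of a
$D$-dimensional cell has exactly $2^h$ preimages in $\Theta$.
\end{corollary}

\begin{proof}
It has $2^h$ tight preimages. Each is interior to a tight region, and so
is isolated in the fiber. By Proposition \ref{exists} there are no
others.
\end{proof}

For $2\times\cdots\times2$ tensors we can also count the cells. Let
$\tau_d$ be the number of \emph{threshold functions} on the vertices of
the $d$-cube, that is, of sign patterns of affine functions which vanish
at no vertex. Thus $\tau_0,\ldots,\tau_4=2,4,14,104,1882$.

\begin{nproposition}
For the star with $d\geq3$ binary leaves, the number of cells in the
subdivision is
\[
\frac{\tau_d}{2}+d-(-1)^d+\sum_{j=1}^d\binom dj(-2)^j\,\tau_{d-j}.
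\]
It equals $4$ for $d=3$ and $352$ for $d=4$.
\end{nproposition}

\begin{proof}
Regions correspond to threshold functions, and tight regions to those
which are constant on no facet of the cube. Every threshold function on a
face extends to one which is $+1$ off that face. So, apart from the
constant $+1$, exactly $\tau_{d-j}-1$ threshold functions equal $+1$ on
$j$ given pairwise nonparallel facets, and none does so on two parallel
facets. By inclusion-exclusion, the number which equal $+1$ on some facet
is
\[
\nu=1-\sum_{j=1}^d\binom dj(-2)^j(\tau_{d-j}-1).
\]
The same number equal $-1$ on some facet, and $2d$ functions do both. By
Theorem \ref{main}(c) there are $(\tau_d-2\nu+2d)/2$ cells, which
simplifies to the stated expression.
\end{proof}

\section{The topology of the image of $g$}\label{sec:topology}

Put $n_e=2$ for an inner edge, and $n_e=n_s$ for the pendant edge at $s$.
Identify the centered functions on $[n_s]$ with
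$\R^{n_s}/\R(1,\ldots,1)$. Then each $y_e$ ranges over a copy of
$\R^{n_e-1}$, and $J_e$ is a norm of $y_e$. In this section a \emph{path}
is the edge set of a path joining two distinct leaves. Define
\begin{align*}
K&=\Bigl\{(c,y): (\ref{polygon})\text{ holds and }
\textstyle\sum_eJ_e=1\Bigr\},\\
U&=\Bigl\{y\in\textstyle\prod_e\R^{n_e-1}:
\{e: y_e\neq0\}\text{ contains a path}\Bigr\}.
\end{align*}
The group $\Gamma$ acts on both by sign changes. Let $M_T$ be the matroid
of the graph obtained by gluing all the leaves of $T$ together. It has
rank $h$, and its circuits are the paths.

\begin{ntheorem}\label{topology}
Let $k=2$. The link $\B_T$ is homeomorphic to $K/\Gamma$ and homotopy
equivalent to $U/\Gamma$. Its Betti numbers are given by
\[
\sum_i\dim\widetilde H_i(\B_T;\Q)\,t^i
=\sum_I\Tutte(M_T/I;0,1)\ t^{\,d-2+\sum_{e\notin I}(n_e-2)},
\]
where $I$ runs over the independent sets of $M_T$ for which
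$\sum_{e\ni v,\,e\notin I}(n_e-1)$ is even at every hidden vertex $v$.
\end{ntheorem}

The homology computation uses three standard facts.
\begin{itemize}
\item For a finite group $\Gamma$ acting smoothly on a manifold $U$, we
have $H_*(U/\Gamma;\Q)\cong H_*(U;\Q)^\Gamma$ \cite[Ch.~III]{Bredon}.
\item If $\Delta$ is a simplicial complex on the ground set $S$ and
$\Delta^*=\{\tau\subseteq S: S-\tau\notin\Delta\}$, then
$\widetilde H_j(\Delta)\cong\widetilde H^{|S|-j-3}(\Delta^*)$ \cite{BT}.
\item The independence complex of a matroid $M$ of rank $r$ has reduced
homology only in degree $r-1$, where it is free of rank $\Tutte(M;0,1)$
\cite{Bjorner}.
\end{itemize}
The splitting in step 3 below is the known one for polyhedral products
\cite{BBCG}; we derive it in order to keep track of $\Gamma$. Passing to
invariants in such a splitting is the method used for real toric spaces
in \cite{ST}.

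\begin{proof}
1. In the coordinates (\ref{coords}),
$g(\lambda,c,y)=\lambda+g(0,c,y)$, and $g$ commutes with positive
scaling. By (\ref{polygon}), a tight point with $y=0$ has $c=0$. So
Propositions \ref{exists}, \ref{criterion} and \ref{unique} show that $g$
induces a continuous bijection $K/\Gamma\to\B_T$. It is a homeomorphism
because $K$ is compact.

\medskip

\noindent 2. Shrinking $c$ to $0$ is an equivariant deformation
retraction of $K$ onto $Z=\{y:(0,y)\in K\}$. By (\ref{polygon}), the
support of a point of $Z$ is a nonempty forest in which no hidden vertex
has degree $1$. It thus contains a path, and $Z\subseteq U$. For
$y\in U$, define
\[
r(y)_e=\frac{\sum_{\pi\ni e}\prod_{f\in\pi-e}J_f}
{\sum_{\pi}|\pi|\prod_{f\in\pi}J_f}\ y_e,
\]
where $\pi$ runs over paths. The vector of norms of $r(y)$ has sum $1$
and is a nonnegative combination of indicator vectors of paths. Each of
those satisfies (\ref{polygon}) with $c=0$. So $r$ is a continuous
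equivariant map $U\to Z$. Along the homotopy $(1-t)y+t\,r(y)$ the norms
vary linearly, so it preserves $Z$. It also preserves $U$, since a path
in the support of $y$ stays in the support. Hence
$Z/\Gamma\simeq U/\Gamma$.

\medskip

\noindent 3. Let $\Delta$ be the simplicial complex of those
$\sigma\subseteq E$ which are disjoint from some path. Then $U$ is the
union, over $\sigma\in\Delta$, of the open sets
$U_\sigma=\{y: y_e\neq0\text{ for all }e\notin\sigma\}$.

For each $e$ choose three rational singular chains: the average
$\mathsf p_e$ of two antipodal nonzero points; a cycle $\mathsf s_e$
generating $\widetilde H_{n_e-2}(\R^{n_e-1}-\{0\})$; and a chain
$\mathsf b_e$ in $\R^{n_e-1}$ with boundary $\mathsf s_e$. The antipodal
map fixes $\mathsf p_e$. After projecting to an eigenspace, we may assume
that it multiplies $\mathsf s_e$ and $\mathsf b_e$ by $(-1)^{n_e-1}$. Let
\[
A_\sigma=\bigotimes_{e\in\sigma}
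\langle\mathsf p_e,\mathsf s_e,\mathsf b_e\rangle\otimes
\bigotimes_{e\notin\sigma}\langle\mathsf p_e,\mathsf s_e\rangle,
\]
with the factors in a fixed order of $E$. By the K\"unneth theorem, the
cross product gives $H_*(A_\sigma)\cong H_*(U_\sigma)$. We have
$U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$ and
$A_\sigma\cap A_\tau=A_{\sigma\cap\tau}$, and the $A_\sigma$ are spanned
by subsets of one basis. So a Mayer--Vietoris induction gives an
equivariant isomorphism $H_*(A)\cong H_*(U)$, where
$A=\sum_{\sigma\in\Delta}A_\sigma$.

Split $A$ according to the set $S$ of edges whose factor is not
$\mathsf p_e$. The summand for $S$ is the augmented chain complex of the
restriction $\Delta|_S$, shifted so that $\widetilde H_j(\Delta|_S)$ lies
in degree $j+1+\sum_{e\in S}(n_e-2)$. The swap at $v$ acts on this
summand by the sign $\prod_{e\in S,\,e\ni v}(-1)^{n_e-1}$.

\medskip

\noindent 4. The summand $S=\emptyset$ is one copy of $\Q$ in degree $0$,
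which reduced homology omits. Let $S\neq\emptyset$ and $I=E-S$. If $I$
contains a path, $\Delta|_S$ is a simplex and contributes nothing.
Otherwise $I$ is independent, and $(\Delta|_S)^*$ consists of the
$\tau\subseteq S$ such that $I\cup\tau$ contains no path. This is the
independence complex of $M_T/I$, a matroid of rank $h-|I|$. So
$\widetilde H_j(\Delta|_S)$ vanishes except for
\[
j=|S|-3-(h-|I|-1)=|E|-h-2=d-3,
\]
where it has dimension $\Tutte(M_T/I;0,1)$. Keeping the summands on which
$\Gamma$ acts trivially gives the formula.
\end{proof}

For matrices, (\ref{polygon}) forces $c=0$ and $J_1=J_2$. So
$K=S^{m-2}\times S^{n-2}$, and we recover the theorem of Hultman and
Jonsson. For any star, $U$ is the set of $y$ with at least two nonzero
components, and we obtain the following.

\begin{corollary}
The link of the space of $n_1\times\cdots\times n_d$ tensors of Barvinok
rank at most $2$ is homotopy equivalent to
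\[
\mathbb P(\R^{n_1-1}\oplus\cdots\oplus\R^{n_d-1})
\ -\ \bigcup_s\mathbb P(\R^{n_s-1}).
\]
\end{corollary}

If all leaves are binary, then for every tree the reduced rational
homology lies in the single degree $d-2$. For instance, take the
trivalent tree with four leaves. The set $I$ is either the inner edge,
which contributes $3$, or one of the four pairs of nonadjacent pendant
edges, which contribute $1$ each. So $\dim H_2(\B_T;\Q)=7$.

\section{Three or more hidden states}\label{sec:three}

We end by showing that Theorem \ref{main} fails for every larger $k$ and
every tree, even if images of lower-dimensional cones are allowed.

\begin{ntheorem}\label{three}
Let $k\geq3$, and let $T$ be any tree in which two leaves have more than
$k$ states. Then no family of images of cones of $\Sigma$ subdivides
$B_T$.
\end{ntheorem}

\begin{proof}
We construct a point $P$ near which preimages come in two incompatible
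types, and show that the corresponding pieces of $B_T$ cannot meet in a
common face.

\medskip

\noindent 1. Let leaves $1$ and $2$ have $m>k$ and $n>k$ states. Write an
observation as $(i,j,\omega)$, where $\omega$ records the other leaves.
Regard an $m\times n$ matrix as a function on $X$ which does not depend
on $\omega$. Every matrix $\min_{l\in[k]}(a_{il}+b_{lj})$ lies in $B_T$:
put $a$ and $b$ on the edges at leaves $1$ and $2$, put zeros on the
other pendant edges, and make the inner edges zero on the diagonal and
large off it.

Let $m'=m-k+3\geq4$ and $n'=n-k+3\geq4$, and call $[m']\times[n']$ the
\emph{core}. Define $P$ on the core to be
\[
\begin{bmatrix}
2&0&0&0\\ 0&1&0&0\\ 0&0&1&1\\ 1&0&0&0
\end{bmatrix},
\]
with the last row and the last column repeated as often as needed.
Outside the core, let $P$ be $-3$ at the \emph{pivots} $(m'+t,n'+t)$ for
$1\leq t\leq k-3$, let $P_{1j}=1$ for $j>n'$, and let $P$ be $0$
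elsewhere. Let $P(\delta,\eps)$ be obtained by adding $\delta$ to
$P_{42}$ and $\eps$ to $P_{24}$. We always take
$|\delta|,|\eps|<\frac14$.

We claim that $P(\delta,0)$ and $P(0,\eps)$ lie in $B_T$. The core of
$P(\delta,0)$ has only three distinct columns. In the core of
$P(0,\eps)$, each row after the third equals
$\min(\text{row }1,\ 1+\text{row }2)$. So either core is a minimum of
three additive matrices, which we extend additively with large values
outside the core. For each pivot $(a,b)$, the additive matrix
$(P_{ib}+P_{aj}+3)_{i,j}$ agrees with $P$ in row $a$ and column $b$, and
is at least $3$ elsewhere. The minimum of these $k$ matrices is the one
we want.

\medskip

\noindent 2. Call $\theta$ \emph{near} if $G=g(\theta)$ is a matrix with
$|G_{ij}-P_{ij}|<\frac14$ for all $i,j$. Let $v$ be the neighbor of leaf
$1$. Then
\[
G_{ij}=\min_l\bigl(\theta_{1v}(i,l)+\psi(l,j,\omega)\bigr),
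\]
where $\psi(l,j,\omega)$ is the least weight of the other edges given
$z_v=l$. Say that $(i,j,\omega)$ has \emph{color} $l$ if $l$ attains this
minimum. If $(i,j,\omega)$ and $(i',j',\omega')$ share a color, then
$G_{ij}+G_{i'j'}\geq G_{ij'}+G_{i'j}$. Since $P$ is integral, this
implies
\begin{equation}\label{share}
P_{ij}+P_{i'j'}\geq P_{ij'}+P_{i'j}.
\end{equation}
In particular, a color at a pivot occurs neither at another pivot nor in
the core. So at most three colors occur in the core.

For $(i,j)$ in the core, let $\rho(i)=i$ if $i\leq3$ and $\rho(i)=1$
otherwise, and let $\kappa(j)=\min(j,3)$. Then $P_{ij}>0$ if
$\rho(i)=\kappa(j)$, and $P_{ij}=0$ otherwise. In the second case call
$(i,j,\omega)$ a \emph{zero}, of \emph{class} $(\rho(i),\kappa(j))$.
Joining two classes when they agree in one coordinate arranges the six
classes in a hexagon.

Suppose the classes of two zeros $(i,j,\omega)$ and $(i',j',\omega')$
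differ in both coordinates. Two $2$-subsets of $[3]$ must meet, so
$\rho(i)=\kappa(j')$ or $\rho(i')=\kappa(j)$, and (\ref{share}) fails.
Thus each color occurs in at most two classes, and these are adjacent.
Three colors must cover all six classes, so they form one of the two
perfect matchings of the hexagon. In particular, every zero has exactly
one color.

Say that $\theta$ has \emph{column type} if zeros share a color exactly
when they have the same $\kappa(j)$, and \emph{row type} if they do so
exactly when they have the same $\rho(i)$. A small change in $\theta$
creates no new explanations. So the type is locally constant on the set
of near points.

In column type, the block
\[
\{i\leq m': i\neq3\}\times\{3,\ldots,n'\}
\]
consists of zeros of one color, so $G$ is additive on it. In row type,
$G$ is likewise additive on the block
\[
\{1,4,5,\ldots,m'\}\times\{2,\ldots,n'\}.
\]
The first block contains $(2,4)$ but not $(4,2)$, and the second contains
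$(4,2)$ but not $(2,4)$. Both have at least two rows and two columns.
Hence a preimage of $P(\delta,\eps)$ can have column type only if
$\eps=0$, and row type only if $\delta=0$. In particular,
\begin{equation}\label{cross}
P(\delta,\eps)\notin B_T\qquad\text{if }\delta\eps\neq0.
\end{equation}

\medskip

\noindent 3. Let $\theta$ be a preimage of $P$ of column type, and let
$l$ be the color of the zeros in column $2$. Comparing the zeros
$(1,2,\omega)$ and $(4,2,\omega)$ gives
$\theta_{1v}(4,l)=\theta_{1v}(1,l)$. So if $(4,j,\omega)$ has color $l$,
then $P_{4j}\geq P_{1j}$. This excludes $j=1$ and $j>n'$. The
observations with $3\leq j\leq n'$ are zeros of another color.

Therefore the entry $\theta_{1v}(4,l)$ is used by all explanations of the
observations $(4,2,\omega)$, and by no other explanation. Adding a small
$\delta$ of either sign to it leaves the set of explanations unchanged,
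and moves the image to $P(\delta,0)$. So if a cone $C$ of $\Sigma$
contains $\theta$, then $g(C)$ contains $P(\delta,0)$ for all
sufficiently small $|\delta|$.

\medskip

\noindent 4. Suppose that some images of cones subdivide $B_T$. They are
closed and finite in number. So one of them, $g(C)$, contains $P$ and
some $P(\delta_0,0)$ with $\delta_0>0$. Likewise one of them, $g(C')$,
contains $P$ and some $P(0,\eps)$ with $\eps>0$.

Join preimages of $P$ and $P(\delta_0,0)$ by a segment in $C$. All its
points are near, since $g$ is linear on $C$. The second endpoint has
column type, and hence so does the first. By step 3, $g(C)$ contains
$P(\delta,0)$ and $P(-\delta,0)$ for some $\delta>0$. The face
$g(C)\cap g(C')$ of $g(C)$ contains their midpoint $P$, so it contains
both. The convex set $g(C')$ now contains $P(\delta,0)$ and $P(0,\eps)$,
and therefore $P(\delta/2,\eps/2)$. This contradicts (\ref{cross}).
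\end{proof}

For matrices, the classification is now complete.

\begin{corollary}
Let $m,n,k\geq2$, and let $B$ be the set of $m\times n$ matrices of
Barvinok rank at most $k$. The following are equivalent.
\begin{enumerate}
\item Some of the cells subdivide $B$.
\item The set $B$ is pure.
\item Either $k=2$ or $k\geq\min(m,n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $k=2$, apply Theorem \ref{main}. If $k\geq m$, the region in which
row $i$ is explained by the $i$th hidden state maps onto
$\R^{m\times n}$; the case $k\geq n$ is symmetric.

Let $3\leq k<\min(m,n)$. Theorem \ref{three} rules out (1). By step 2 of
its proof, a neighborhood of $P$ in $B$ lies in the union of two
subspaces, of codimensions $(m'-2)(n'-3)$ and $(m'-3)(n'-2)$. Both exceed
$(m'-3)(n'-3)=(m-k)(n-k)$.

On the other hand, $B$ has codimension at most $(m-k)(n-k)$. To see this,
prescribe the entries $G_{ij}$ with $\min(i,j)\leq k$ arbitrarily, close
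to $-3$ on the diagonal and close to $0$ off it. The matrix
$\min_{l\leq k}(G_{il}+G_{lj}-G_{ll})$ lies in $B$ and has the prescribed
entries. So $B$ is not pure.
\end{proof}

The cases not decided here are those with $k\geq3$ and $d\geq3$ in which
at most one leaf has more than $k$ states.

\end{document}
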